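\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bL}{\mathbb L}
\newcommand{\dq}{\mathfrak d}
\newcommand{\fV}{\mathfrak V}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title[A complex Stieltjes theorem]{A complex Stieltjes theorem for higher Lam\'e operators}
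\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stieltjes labelled the polynomial solutions of a generalized Lam\'e equation with real singular points by the numbers of their zeros between these points. We find the corresponding labelling, for large degree $n$, when the singular points are complex and the operator has arbitrary order $k$ and Fuchs index $r$. The possible limits $V$ of Van Vleck polynomials are described by the geodesics of the flat metric $|V/Q|^{1/k}|dz|$, where $Q$ is the leading coefficient. Near a regular limit the Van Vleck polynomials are simple, they are in one-to-one correspondence with the distributions of zeros among explicit domains, and a Bohr--Sommerfeld rule locates each of them up to $o(1/n)$. For almost every $Q$, and for every $Q$ with simple roots if $k=2$, this accounts for all but $o(n^r)$ of the $\binom{n+r}{r}$ solutions. For $r=1$ we obtain the strong asymptotics of the spectral polynomials and show that, for almost every $Q$, their zeros fill a finite connected graph whose leaves are the roots of $Q$.
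\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The classical Heine--Stieltjes problem concerns the equation $Q_2S''+Q_1S'+VS=0$, where $\deg Q_2=r+2$ and $\deg Q_1\le r+1$. One asks for which polynomials $V$ it has a polynomial solution $S$ of a given degree $n$. Heine \cite{He} found that in general there are $\binom{n+r}{r}$ of them. In the real case Stieltjes showed how to tell them apart.

\begin{known}[Stieltjes \cite{St}]
Let the roots of $Q_2$ be real and simple and the residues of $Q_1/Q_2$ positive. Then each distribution of $n$ zeros among the $r+1$ intervals between the roots of $Q_2$ is realized by exactly one pair $(V,S)$ with $S$ monic of degree $n$.
\end{known}

B.~Shapiro \cite{Sh1} extended the problem to \emph{non-degenerate higher Lam\'e operators}
$$
\dq=\sum_{i=1}^kQ_i(z)\frac{d^i}{dz^i},\qquad \deg Q_i\le i+r,\qquad Q:=Q_k\ \text{ monic of degree }k+r .
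$$
Throughout the paper $k\ge2$, $r\ge1$, and the roots of $Q$ are simple. The lower coefficients are arbitrary. Write
$$
\frac{Q_{k-1}}{Q}=\sum_{Q(a)=0}\frac{\beta_a}{z-a},\qquad c=\frac1k\sum_a\beta_a-\frac{k-1}{2}.
$$
The coefficient of $z^{n+r}$ in $\dq z^n$ is $\bL_n=n^k+kc\,n^{k-1}+O(n^{k-2})$. Let $\cP\simeq\bC^r$ be the space of monic polynomials of degree $r$. We call $V\in\cP$ a (normalized) \emph{Van Vleck polynomial}, and write $V\in\fV_n$, if
$$
\dq S=\bL_nVS
$$
has a solution $S$ of degree $n$, its \emph{Stieltjes polynomial}. Let $\cV_Q\subset\cP$ consist of those $V$ for which there is a compactly supported probability measure $\mu_V$ with
\begin{equation}\label{eq:cauchy}
\Big(\int\frac{d\mu_V(\zeta)}{z-\zeta}\Big)^k=\frac{V(z)}{Q(z)}\qquad\text{almost everywhere in }\bC .
\end{equation}

\begin{known}[Shapiro \cite{Sh1}, Holst--Shapiro \cite{HS}]\label{th:known}
For large $n$ the set $\fV_n$ consists of $\binom{n+r}{r}$ points, counted with multiplicity, and lies in a fixed compact set. All limit points of the sets $\fV_n$ as $n\to\infty$ belong to $\cV_Q$.
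\end{known}

Br\"and\'en \cite{Br} carried Stieltjes's theorem over to operators preserving real-rootedness. For complex $Q$ there are no intervals in which to count zeros, and we are led to the following question.

\medskip\noindent
{\bf Problem.} Locate and label the individual points of $\fV_n$ for a complex operator $\dq$.

\subsection{The limit set}

Fix $V\in\cP$ and put $p=(V/Q)^{1/k}$. By \emph{zeros} and \emph{poles} we mean those of $V/Q$. The metric $|p|\,|dz|$ is flat, with cone angle $2\pi(1-1/k)$ at a pole and $2\pi(1+q/k)$ at a zero of order $q$. Let $d_V$ be its distance function. Near infinity the branch $p=1/z+\dots$ has the primitive $\Psi=\log z+O(1/z)$, which identifies a neighbourhood of infinity with a half-cylinder. The lines $\Im\Psi=\mathrm{const}$ are its \emph{generators}.

\begin{definition}
The \emph{height} of a point $z$ is
$$U_V(z)=\limsup_{\zeta\to\infty}\big(\log|\zeta|-d_V(z,\zeta)\big).$$
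A \emph{ray} from $z$ is a shortest way to infinity, that is, an infinite arc from $z$ along which $U_V$ grows with unit speed. The initial directions of rays are called \emph{active}. A zero is \emph{balanced} if its active directions cut its cone angle into angles of at most $2\pi$.
\end{definition}

Our first result answers Problem~3 of \cite{HS} for $Q$ with simple roots.

\begin{theorem}\label{th:limit}
A polynomial $V\in\cP$ belongs to $\cV_Q$ if and only if all zeros of $V/Q$ are balanced. In this case $U_V$ is the logarithmic potential of $\mu_V$.
\end{theorem}

\subsection{Generalization of Stieltjes's theorem}

Call $V$ \emph{generic} if $VQ$ has simple roots. Let $V_0$ be generic, and let $v$ be a zero such that all higher zeros are balanced. To each active direction at $v$ we attach a \emph{path} $\ga$ from $v$ to infinity. It is the ray in this direction, pushed slightly aside if it runs into another zero, see \S\ref{sec:paths}. The paths are disjoint except for common starting points, and we deform them continuously with $V$ near $V_0$. Continue $\Psi$ along $\ga$ and let $F_\ga(V)$ be its value at the zero. This is a holomorphic function of $V$.

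\begin{definition}
A point $V_0\in\cV_Q$ is \emph{regular} if it is generic and each of its zeros $v_1,\dots,v_r$ has exactly two active directions.
\end{definition}

For regular $V_0$ let $\ga_i,\ga_i'$ be the paths from $v_i$, and let $D_i$ be the domain swept counterclockwise from $\ga_i$ to $\ga_i'$. Let $j_i$ be the number of poles minus the number of zeros in $D_i$. Continuing $\log z$ from $\ga_i$ to $\ga_i'$ through $D_i$ near infinity, put
$$
m_i(V)=\frac{F_{\ga_i'}(V)-F_{\ga_i}(V)}{2\pi\ii},\qquad b_i=\frac1k\sum_{a\in D_i}\beta_a-\frac{j_i-1}{2}.
$$
When both paths are rays, $m_i(V_0)$ is the mass $\mu_{V_0}(D_i)$. The main result of the paper says that the domains $D_i$ take the place of Stieltjes's intervals.

\begin{theorem}\label{th:main}
Every regular point has a neighbourhood $\cO$ in which $m=(m_1,\dots,m_r)$ is a system of holomorphic coordinates and $\cV_Q$ is the set where $m$ is real. For each compact $K\subset\cO$ and all large $n$ the following holds.
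\begin{enumerate}
\item Each $V\in\fV_n\cap K$ has multiplicity one. If its Stieltjes polynomial has $N_i$ zeros in $D_i$, then, uniformly in $V$,
\begin{equation}\label{eq:BS}
(n+c)\,m_i(V)=N_i+b_i+o(1),\qquad i=1,\dots,r.
\end{equation}
\item Distinct $V\in\fV_n\cap K$ have distinct vectors $N=(N_1,\dots,N_r)$.
\item Every integer vector $N$ with $N/n\in m(K)$ is realized by some $V\in\fV_n\cap\cO$.
\end{enumerate}
\end{theorem}

The regular points thus form a totally real $r$-manifold, and we shall see that the volume element $|dm|=|dm_1\cdots dm_r|$ on it does not depend on any choices. The next theorem shows that the labelling is asymptotically complete.

\begin{theorem}\label{th:complete}
Assume that $k=2$, or that $Q$ lies outside a certain set of Lebesgue measure zero. Then the regular part of $\cV_Q$ has volume $1/r!$, the volume of Stieltjes's simplex. For each $\delta>0$ there are finitely many sets $K$ as in Theorem~\ref{th:main} which, for large $n$, contain all but $\delta n^r$ points of $\fV_n$. In particular, $n^{-r}\sum_{V\in\fV_n}\delta_V\to|dm|$.
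\end{theorem}

\subsection{Asymptotics of Heine's equations}

For large $n$ and any $V\in\cP$ there is a unique monic $S_n$ of degree $n$ such that
\begin{equation}\label{eq:W}
W_n:=n^{-k}(\dq S_n-\bL_nVS_n)\quad\text{has degree less than }r .
\end{equation}
This is Heine's elimination, see \cite[\S2]{Sh1}. The $r$ coefficients of $W_n$ are polynomials on $\cP$ which define $\fV_n$ with its multiplicities. Let $\|W_n\|$ be their largest modulus.

For a path $\ga$ from $v$ choose a branch of $\log z$ at its far end. It determines there $\Psi$, the functions $\log(z-a)$, and the argument of the tangent to $\ga$. Continue them along $\ga$, and let $\vartheta_\ga$ be the resulting argument of the tangent at $v$. Put
$$
E_\ga=e^{(n+c)F_\ga}\Big(\frac{Q(v)}{V'(v)}\Big)^{1/2}\prod_a(v-a)^{-\beta_a/k},
$$
where the square root has argument $(k+1)\vartheta_\ga/2$.

\begin{theorem}\label{th:asym}
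Let $V_0$ be generic and let $v$ be a zero such that all higher zeros are balanced. If $n\to\infty$ and $V\to V_0$, then at the corresponding zero of $V$
$$
W_n(v)=V'(v)\sqrt{\frac{k}{2\pi n}}\,\Big(\sum_\ga E_\ga+o\big(\max_\ga|E_\ga|\big)\Big)+o(\|W_n\|),
$$
where $\ga$ runs over the paths from $v$.
\end{theorem}

\subsection{Fuchs index one}

Let $r=1$ and $V=z-t$. Then $W_n$ is a polynomial in $t$ of degree $n+1$, the \emph{spectral polynomial}. There are no higher zeros, so Theorem~\ref{th:asym} gives its strong asymptotics at every point of the plane other than the roots of $Q$. We regard $\cV_Q$ as a subset of the $t$-plane and put $G(t)=U_{z-t}(t)$.

\begin{theorem}\label{th:heun}
Let $r=1$.
\begin{enumerate}
\item The zero sets of the spectral polynomials converge to $\cV_Q$ in the Hausdorff metric. Their root-counting measures converge to $\Delta G/2\pi$, whose support is $\cV_Q$.
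\item The set $\cV_Q$ is connected and contains the roots of $Q$. Away from these roots it is a locally finite graph with analytic edges and without leaves.
\item If no root $a$ of $Q$ lies in the support of $\mu_{z-a}$, then $\cV_Q$ is a finite graph whose leaves are exactly the roots of $Q$.
\end{enumerate}
\end{theorem}

\begin{remark}
By \cite{BR} the support of $\mu_{z-a}$ is a tree which depends only on the other roots and lies in their convex hull. So the hypothesis of (3) holds for almost every $Q$, and whenever the roots are the vertices of a strictly convex polygon. Some hypothesis is needed, since for collinear roots $\cV_Q$ is a segment. The spectral tree conjecture of \cite{Sh2} asserts in addition that the graph has no cycles. We do not prove this.
\end{remark}

{\em Some literature.} For $k=2$ the picture is due to earlier authors. Shapiro, Takemura and Tater \cite{STT} found the limit set for the Heun equation. Mart\'inez-Finkelshtein and Rakhmanov \cite{MR1} described the limits of Stieltjes polynomials as critical measures and arranged them in cells parametrized by masses. In \cite{MR2} they approached the strong asymptotics by the WKB method. These are the closest predecessors of Theorems~\ref{th:main} and~\ref{th:complete}. For $k\ge3$ the flat coordinate was introduced by Bergkvist and Rullg{\aa}rd \cite{BR} for $r=0$ and used in \cite{HS} for all $r$. For $r=1$, Shapiro \cite{Sh2} obtained the $n$-th root asymptotics of the spectral polynomials outside the convex hull of the roots of $Q$, and proposed that WKB periods govern their zeros. The area form in \S\ref{sec:coord} is that of Deligne--Mostow and Thurston \cite{DM,Th}.

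\section{Proof of the description of the limit set}

\subsection{Rays}

Up to a constant, $-U_V$ is the distance to a remote half-cylinder, at points outside it. Hence $U_V$ is $1$-Lipschitz, every point has a ray, and rays are minimizing geodesics which end as generators. Small neighbourhoods of the zeros and poles have uniformly small diameter. So $d_V$ and $U_V$ depend continuously on $(Q,V)$, and limits of rays are rays.

A minimizing geodesic has no pole in its interior, and when it passes through a zero it leaves an angle of at least $\pi$ on both sides. An initial piece of a ray followed by any ray from its endpoint is again a ray. Call a direction \emph{horizontal} if $(V/Q)\,dz^k>0$ on it. A simple zero has $k+1$ horizontal directions, spaced by $2\pi/k$.

\begin{lemma}\label{lm:hor}
If all zeros higher than $z$ are balanced, then every ray from $z$ is horizontal. If such a ray passes through a simple zero, then this zero has exactly two active directions, they form the angles $2\pi/k$ and $2\pi$, and the ray arrives along the bisector of the larger angle.
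\end{lemma}

\begin{proof}
A geodesic segment which is horizontal at one point is horizontal, and generators are horizontal. If a ray arrives at a balanced zero, it makes an angle of at least $\pi$ with every active direction. So it bisects an angle of exactly $2\pi$ between two of them, and each of the two continues it straight on. Downward induction on the height of the zero gives both claims.
\end{proof}

We use the following fact from \cite[Corollary~1]{BR}. \emph{A subharmonic function in a convex domain whose gradient takes almost everywhere only finitely many values is the maximum of finitely many affine functions.}

\begin{lemma}\label{lm:ascent}
Let $-\infty\le w<\infty$, and let $s\ge w$ be subharmonic in $\bC$ with $s(z)\le\log|z|+o(1)$ at infinity. If $(2\partial s/\partial z)^k=V/Q$ almost everywhere on $\{s>w\}$, then $s\le\max(U_V,w)$.
\end{lemma}

\begin{proof}
The gradient of $s$ vanishes almost everywhere on $\{s=w\}$. So $s$ is $1$-Lipschitz for $d_V$, and in flat charts it is a maximum of affine functions of slope $0$ or $1$. In particular, at each smooth point of the metric where $s>w$ there is a direction in which $s$ grows with unit speed.

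Let $s(z)>w$, and let $f(\ell)$ be the maximum of $s$ on the closed $d_V$-ball of radius $\ell$ about $z$. It is attained on the boundary, and for all but finitely many $\ell$ at a smooth point. Hence $f'\ge1$ almost everywhere. So there are $\zeta\to\infty$ with $s(z)\le s(\zeta)-d_V(z,\zeta)$, which gives $s(z)\le U_V(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
Let all zeros be balanced. In a small flat disc $U_V(z)$ is the maximum of $U_V(\zeta)-d_V(z,\zeta)$ over a larger concentric circle, so $U_V$ is semiconvex. Where its gradient exists, it is the unit tangent of a ray, and by Lemma~\ref{lm:hor} it takes at most $k$ values. The derivative of $U_V$ along almost every line therefore takes finitely many values and has no downward jumps. Thus $U_V$ is convex in flat charts. Being continuous, it is subharmonic in $\bC$. The measure $\Delta U_V/2\pi$ has compact support and mass one, and satisfies \eqref{eq:cauchy}.

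Conversely, let $u$ be the potential of a measure satisfying \eqref{eq:cauchy}. It is $1$-Lipschitz, so $u\ge U_V$, and Lemma~\ref{lm:ascent} gives $u=U_V$. Suppose that a zero $v$ is not balanced. Then some open sector at $v$ makes an angle greater than $\pi$ with all active directions. Rays from points $z$ of this sector near $v$ are close to rays from $v$, so they pass through $v$. Thus $U_V(z)=U_V(v)-d_V(z,v)$ on an open set. This contradicts \eqref{eq:cauchy}, which allows only $k$ values of the gradient in a flat chart.
\end{proof}

\subsection{Paths}\label{sec:paths}

Let $V_0$ be generic, and consider the zeros above which all zeros are balanced. Two rays which meet at a smooth interior point have the same direction there. Hence rays from these zeros in different active directions can meet only if one passes through the starting point of the other.

The path in an active direction follows the ray. If the ray arrives at another zero, the path passes this zero on the left and then runs along the left side of the left path from that zero. By Lemma~\ref{lm:hor} this detour can be made with arbitrarily small turning. We obtain disjoint simple smooth arcs, each beginning with a horizontal segment and ending with a generator, on which
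\begin{equation}\label{eq:adm}
|\arg(p\,dz)|<\pi/2k
\end{equation}
for the branch of $p$ continued from infinity. Moreover $\Re F_\ga(V_0)=U_{V_0}(v)$. These are the only properties of the paths used in \S\ref{sec:wkb}. When $(Q,V)$ varies slightly, we deform the paths keeping their two ends horizontal and \eqref{eq:adm} valid. Put
$$\hat h_v=\max_\ga\Re F_\ga ,$$
the maximum over the paths from $v$. Call $v$ \emph{tied} at $(Q,V)$ if it is attained at least twice.

\begin{lemma}\label{lm:local}
Let $(Q,V)$ be close to the initial pair, and assume that all zeros which were higher than $v$ are tied at $(Q,V)$. Then $U_V(v)=\hat h_v$, and the active directions at $v$ are those of the paths attaining the maximum. In particular, $v$ is balanced if and only if it is tied.
\end{lemma}

\begin{proof}
Every ray of $V_0$ from $v$ defines a function $F$, by continuing $\Psi$ along it and passing each zero on the side of the straight angle. At $(Q,V)$ the value $\Re F$ depends only on the initial direction of the ray. This follows by downward induction, since the two continuations at the first zero met are tied.

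The horizontal geodesic of $V$ leaving $v$ in the direction of a path $\ga$, continued straight on if it hits a zero, stays close to a ray of $V_0$ and ends as a generator. Hence $U_V(v)\ge\Re F_\ga$, with equality if and only if this geodesic is a ray.

On the other hand, each ray of $V$ from $v$ is close to a ray of $V_0$. Being shortest, it goes through each zero it approaches or passes it on the side of the straight angle, because the angle on the other side exceeds $\pi$. Its length is at least $\Re\int p\,dz$. So $U_V(v)\le\Re F_\ga$ for the corresponding $\ga$, with equality only if the ray is horizontal.
\end{proof}

\section{Masses as coordinates}\label{sec:coord}

\begin{lemma}\label{lm:coord}
Let $V_0\in\cV_Q$ be generic.
\begin{enumerate}
\item[(a)] Select two paths at each zero. The $r$ differences $F_{\ga'}-F_\ga$ are local coordinates on $\cP$ at $V_0$.
\item[(b)] Select one path $\ga_v$ at each zero $v$. As functions of $(Q,V)$, the differences $F_\ga-F_{\ga_v}$, taken over all $v$ and all paths $\ga\ne\ga_v$ from $v$, have linearly independent differentials.
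\end{enumerate}
\end{lemma}

\begin{proof}
Draw the selected paths in case (a), and all paths in case (b). They cut the plane into simply connected \emph{faces}. A face has corners at some zeros, with angles $2\pi j/k$, $1\le j\le k$, and equally many ends at infinity. Give such a corner the weight $\alpha=2\pi(k-j)/k$, and give each pole in the face the weight $\alpha=2\pi/k$. The paths have total turning zero, so the Gauss--Bonnet formula gives, for every face,
\begin{equation}\label{eq:GB}
\sum\alpha=2\pi .
\end{equation}

In each face draw disjoint slits from an interior point, its centre, to all its poles and corners. Two paths from one zero separate the plane, so the union of all slits is a tree. Its complement $\Omega$ in the sphere is simply connected and contains the paths. Hence the branch of $p$ at infinity extends to $\Omega$. When $\partial\Omega$ is traversed positively, $p$ is multiplied by $e^{\ii\alpha}$ as one passes from the side of a slit leading to its tip to the side leading back.

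(a) Suppose that a nonzero polynomial $\dot V$ of degree less than $r$ annihilates the differentials of all $r$ differences. Let $\phi$ be the primitive of $p\dot V/V$ in $\Omega$ with $\phi(\infty)=0$. Its limit at a zero along a path $\ga$ is $k\,dF_\ga(\dot V)$, so its two limits at each zero coincide. The integral $\int_\Omega|\phi'|^2$ is finite and positive, and equals the signed area enclosed by $\phi(\partial\Omega)$. This curve splits into closed curves, one for each face. We show that each of them encloses a signed area $A\le0$, which is a contradiction.

Number the slits of a face cyclically. Let $c_i$ be the value of $\phi$ at the tip of the $i$-th slit, and $\phi_{i-1},\phi_i$ its values at the centre on the two sides. The images of the two sides differ by the rotation through $\alpha_i$ about $c_i$. So replacing them by the segments $[\phi_{i-1},c_i]$ and $[c_i,\phi_i]$ does not change $A$. Now join $\phi_{i-1}$ to $\phi_i$ by the circular arc of angle $\alpha_i$ about $c_i$, parametrized by the angle. By \eqref{eq:GB} we get a closed curve $\psi:[0,2\pi]\to\bC$. Adding the areas of the sectors, we see that its signed area is $A+\frac12\int_0^{2\pi}|\psi'|^2$. In terms of Fourier coefficients,
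$$A=\pi\sum_l(l-l^2)|\hat\psi(l)|^2\le0 .$$

(b) For a face $D$ put $m(D)=\frac1{2\pi\ii}\int_{\partial D}p\,dz$, the arcs at infinity included. Each $(F_\ga-F_{\ga_v})/2\pi\ii$ is a sum of such masses. Each $m(D)$ is $1$ minus the masses of the domains cut off at its corners. There is one more face than there are differences. It therefore suffices to show that $\sum s_D\,dm(D)=0$ forces all $s_D$ to be equal. Put
$$g(z)=\sum_D\frac{s_D}{2\pi\ii}\int_{\partial D}\frac{p(\zeta)\,d\zeta}{\zeta-z}.$$
Differentiating with respect to the roots of $Q$ and $V$ shows that $g$ vanishes at all these roots. The jumps of $g$ across the paths are constant multiples of $p$. In each sector at a zero, $g$ is a holomorphic function plus a multiple of $p$. Hence $g'-gp'/p$ is entire. It tends to $0$ at infinity, so it vanishes.

The function equal to $g-s_Dp$ on $D\cap\Omega$ is holomorphic in $\Omega$, and so it equals $\chi p$ with a constant $\chi$. But $g$ is holomorphic in $D$, while by \eqref{eq:GB} $p$ jumps across some slit of $D$. Thus $s_D=-\chi$ for all $D$.
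\end{proof}

The Gauss--Bonnet formula also shows that a domain bounded by two paths from one zero has the angle $2\pi j/k$, where $j$ is the number of poles minus the number of zeros in it. In particular, \emph{such a domain contains a pole}.

\section{Proof of the asymptotics of Heine's equations}\label{sec:wkb}

We consider a sequence $V\to V_0$, $n\to\infty$, and omit the index $n$ from $S_n$ and $W_n$. It is enough to prove Theorem~\ref{th:asym} along a subsequence of any given subsequence. So we may assume that $w=\lim\frac1n\log\|W\|$ exists.

\begin{lemma}\label{lm:apriori}
We have $w<\infty$, and $\limsup\frac1n\log|S|\le\max(U_{V_0},w)$ uniformly on compact sets.
\end{lemma}

\begin{proof}
Write $S=\sum s_jz^{n-j}$. Since $|\bL_n-\bL_{n-j}|\ge jn^{k-1}/2$, equation \eqref{eq:W} gives $j|s_j|\le Cn\sum_{i=1}^{k+r}|s_{j-i}|$. So $\sum s_jx^j$ is majorized by $\exp(Cn\sum_{i\le k+r}x^i/i)$, and $|S(z)|\le|z|^ne^{C'n/|z|}$ for $|z|\ge1$. Hence $w<\infty$, and along a subsequence $\frac1n\log|S|$ converges in $L^1_{\rm loc}$ to a subharmonic function $s\le\log|z|+o(1)$.

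Let $z_l$ be the roots of $S$. For $i\ge2$ the integral of $|n^{-i}\sum_l(z-z_l)^{-i}|^{3/(2i)}$ over a disc is $O(n^{-1/2})$. It follows that $S^{(i)}/(n^iS)\to(2\partial s/\partial z)^i$ locally in measure, and therefore $W/S\to Q\,(2\partial s/\partial z)^k-V_0$. The limit is finite, so $s\ge w$, and it vanishes almost everywhere on $\{s>w\}$. Now apply Lemma~\ref{lm:ascent} and Hartogs's lemma.
\end{proof}

Let $\ga_0,\dots,\ga_k$ be arcs leaving $v$ in its $k+1$ horizontal directions, numbered counterclockwise. For a direction active at $V_0$ we take the path. For any other direction we take the horizontal segment of a small fixed length $\delta$. On each arc $p$ is the branch satisfying \eqref{eq:adm}, and $\sigma$ is the length measured from $v$. Put
$$
y=e^{(n+c)\Psi}\,p^{-(k-1)/2}\prod_a(z-a)^{-\beta_a/k},
$$
with $\arg p\to-\vartheta_\ga$ at $v$. On a path, $y\sim z^n$ at infinity. On a short segment choose the primitive $\Psi$, the logarithms and $\vartheta_\ga$ arbitrarily, and define $F_\ga$ and $E_\ga$ accordingly.

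\subsection{Away from the zero}

Let $X$ be the column with entries $S^{(j)}/(np)^j$, $0\le j<k$. The homogeneous equation becomes
\begin{equation}\label{eq:system}
dX/d\Psi=(n\Pi+B)X .
\end{equation}
Here $\Pi$ is the cyclic shift, and $B$ is the sum of $\operatorname{diag}(-jp'/p^2)$ and a matrix whose only nonzero row is the last one. That row has the entries $n(\bL_n/n^k-1)$ and $-Q_i(np)^{i-k+1}/(pQ)$, $1\le i<k$. For $\sigma\ge1/n$ we have $B=O(1+1/\sigma)$ and $dB/d\sigma=O(\sigma^{-2})$, and $B$ is holomorphic at $z=\infty$.

Let $T$ be large and $\sigma\ge T/n$. Then $n\Pi+B$ is diagonalized by a matrix which differs from the Fourier matrix by $O(\frac1n+\frac1{n\sigma})$ and has derivative $O(\frac1{n\sigma^2})$. Its eigenvalue closest to $n$ is
$$\kappa=n+\frac1k\sum_{i,j}B_{ij}+O\Big(\frac{\|B\|^2}{n}\Big)=\frac{d\log y}{d\Psi}+O\Big(\frac1{n\sigma^2}\Big).$$
For large $\sigma$ we have used that $\kappa-d\log y/d\Psi$ is $O(1/n)$, holomorphic near $z=\infty$, and zero there, since both terms equal the exponent $n$ at that point. By \eqref{eq:adm}, $\Re\,(\kappa-\kappa')\,d\Psi\ge0$ along the arc for every other eigenvalue $\kappa'$.

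We now argue as in Levinson's theorem \cite{Le}. In the eigenbasis, after the factor $\exp\int\kappa\,d\Psi$ is removed, variation of constants gives a Volterra equation with kernel $O(\frac1{n\sigma^2})$. This holds for \eqref{eq:system} integrated forward, and for its adjoint integrated backward from the far end of the arc. We draw two conclusions.

\begin{enumerate}
\item[(i)] The adjoint system has a row solution $Y_l$ on $\ga_l$ with
$$Y_l=y^{-1}\Big((1,\dots,1)+O\big(\tfrac1n+\tfrac1{n\sigma}\big)\Big),\qquad\sigma\ge T/n .$$
\item[(ii)] If $X$ solves \eqref{eq:system} and $X/y$ is within $\eta\le1$ of $(1,\dots,1)^{\mathsf T}$ at $\sigma=T/n$, then it stays within $O(\eta+1/T+1/n)$ of this vector for all larger $\sigma$.
\end{enumerate}

\subsection{Near the zero}

Put $z=v+\eps x$, where $\eps^{k+1}n^kV'(v)=Q(v)$ and $\eps$ points along $\ga_0$. Equation \eqref{eq:W} becomes
\begin{equation}\label{eq:inner}
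\frac{d^kS}{dx^k}=xS+\sum_{j<k}o(1)\frac{d^jS}{dx^j}+\frac{Q(v)}{Q(z)}\,\frac{W(z)}{\eps V'(v)},
\end{equation}
where the coefficients $o(1)$ tend to zero locally uniformly in $x$. Let $\om=e^{2\pi\ii/(k+1)}$. The arc $\ga_l$ tends to the half-line $x=\om^l\tau$, $\tau\ge0$, and on it
\begin{equation}\label{eq:match}
\eps np\to\om^{-l}\tau^{1/k},\qquad n(\Psi-F_{\ga_l})\to\tfrac{k}{k+1}\tau^{1+1/k}.
\end{equation}
The adjoint of the limit equation is $(-d/dx)^kg=xg$. It has the solutions
$$
g_0(x)=\frac1{2\pi\ii}\int_{\infty e^{-\pi\ii/(k+1)}}^{\infty e^{\pi\ii/(k+1)}}e^{-xs+s^{k+1}/(k+1)}ds,\qquad g_l(x)=\om^{-l}g_0(\om^{-l}x).
$$
The function $g_l$ is the same integral over a rotated contour, so $\sum_lg_l=0$. For $j<k$ the number $g_0^{(j)}(0)$ is a nonzero multiple of $\sin\frac{\pi(j+1)}{k+1}$. By Vandermonde's determinant any $k$ of the $g_l$ are linearly independent. Integration under the integral sign and the saddle point method give
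\begin{equation}\label{eq:airy}
\int_0^{\om^l\infty}g_l\,dx=\frac1{k+1},\qquad g_0(\tau)\sim\frac{\tau^{-(k-1)/2k}}{\sqrt{2\pi k}}\,e^{-\frac{k}{k+1}\tau^{1+1/k}} .
\end{equation}
Up to a factor, $g_l$ is the only solution which decays this fast on the $l$-th half-line.

\begin{proof}[Proof of Theorem~\ref{th:asym}]
Put
$$\Lambda_l=\eps^{-1}(2\pi kn)^{-1/2}E_{\ga_l}\,Y_lX .$$
This is a linear form in $S,dS/dx,\dots,d^{k-1}S/dx^{k-1}$. Its coefficients solve the adjoint system of \eqref{eq:inner}, so they are holomorphic at $x=0$. By (i) they are bounded at a fixed point of the $l$-th half-line, and so they form a normal family. Comparing (i) and \eqref{eq:match} with \eqref{eq:airy}, we see that the coefficient of $d^{k-1}S/dx^{k-1}$ converges to $g_l$. Hence the $k+1$ forms satisfy an exact linear relation
\begin{equation}\label{eq:kirch}
\sum_l(1+o(1))\Lambda_l=0\qquad\text{at }z=v .
\end{equation}

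The derivative $d\Lambda_l/dx$ is the product of that coefficient and the last term of \eqref{eq:inner}. Dominated convergence, justified by (i), gives
$$
\Lambda_l(\text{end of }\ga_l)-\Lambda_l(v)=\frac1{\eps V'(v)}\Big(\frac{W(v)}{k+1}+o(\|W\|)\Big).
$$
If $\ga_l$ is a path, then $Y_lX$ has the limit $k+o(1)$ at infinity, because $S$ is monic. If $\ga_l$ is a short segment, then at $V_0$ its endpoint has height strictly less than $U_{V_0}(v)+\delta$, since otherwise its direction would be active. At this endpoint the coefficients of $\Lambda_l$ are of size at most $e^{-n\delta+o(n)}$. By Lemma~\ref{lm:apriori} and Cauchy's estimates, $\Lambda_l$ is there exponentially smaller than $\exp(n\max(U_{V_0}(v),w))$. For paths we have $|E_\ga|=\exp(nU_{V_0}(v)+o(n))$. So the ends of the short segments are absorbed in the error terms, and \eqref{eq:kirch} gives the theorem.
\end{proof}

\section{Proof of the generalized Stieltjes theorem}

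\subsection{Quantization}

Let $V_0$ be regular. By Lemma~\ref{lm:coord}(a), $m$ is a coordinate system near $V_0$. The zero $v_i$ is tied exactly when $m_i$ is real. If all zeros are tied, then $V$ is a regular point of $\cV_Q$ by Lemma~\ref{lm:local} and Theorem~\ref{th:limit}. Otherwise an untied zero which was highest at $V_0$ is not balanced. This proves the first assertion of Theorem~\ref{th:main}, and shows that the deformed paths may be used at every point of $\cV_Q\cap\cO$.

Put $\xi_i=(n+c)m_i-b_i$. By the theorem on turning tangents, $\vartheta_{\ga_i'}-\vartheta_{\ga_i}$ is the Euclidean angle $2\pi j_i/(k+1)$ of $D_i$. The two values of $\log(v_i-a)$ differ by $2\pi\ii$ if $a\in D_i$, and agree otherwise. Hence
\begin{equation}\label{eq:ratio}
E_{\ga_i'}/E_{\ga_i}=-e^{2\pi\ii\xi_i}.
\end{equation}

\begin{proof}[Proof of \eqref{eq:BS}]
Take a convergent sequence of points $V\in\fV_n\cap K$. Its limit is a regular point by Theorem~\ref{th:known}. Since $W=0$, Theorem~\ref{th:asym} and \eqref{eq:ratio} give $e^{2\pi\ii\xi_i}\to1$. It remains to show that $N_i=\Re\xi_i+o(1)$.

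Write $j=j_i$ and use the notation of \S\ref{sec:wkb} at $v_i$, so that $D_i$ lies between the arcs numbered $0$ and $j$. Each $\Lambda_l$ is now constant. Rescale $S$ so that $\Lambda_0=1$. Then $\Lambda_l\to0$ for $l\ne0,j$. So $S(v_i+\eps x)$ converges to a nonzero solution $f$ of $f^{(k)}=xf$ which is annihilated by the $k-1$ limit forms with $l\ne0,j$. These conditions determine $f$ up to a factor.

The function $H(x)=\int_0^\infty e^{xs-s^{k+1}/(k+1)}ds$ satisfies $H^{(k)}=xH+1$ and $|H(x)|\le H(\Re x)$. So $H(x)-\om^{-j}H(\om^{-j}x)$ solves $f^{(k)}=xf$, and on the $l$-th half-line, $l\ne0,j$, it grows more slowly than $g_l$ decays. It is therefore proportional to $f$.

On the two sides of $D_i$, the function $f$ is thus a constant multiple of
$$H(\tau)-\om^{\mp j}H(\om^{\mp j}\tau).$$
This expression has positive real part. Its argument is $\pm(\frac\pi2-\frac{\pi j}{k+1})$ at $\tau=0$ and tends to $0$ as $\tau\to\infty$. Below we neglect errors which vanish when first $n\to\infty$ and then $T\to\infty$. The part $\sigma\le T/n$ of $\partial D_i$ contributes $\frac{2\pi j}{k+1}-\pi$ to the increment of $\arg S$. By Laplace's method, $X$ is nearly proportional to $(1,\dots,1)^{\mathsf T}$ at $\sigma=T/n$. By (ii), on the rest of $\partial D_i$ the polynomial $S$ does not vanish and $\arg S$ changes as $\arg y$ does, that is, by
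$$2\pi\Re\Big((n+c)m_i-\frac1k\sum_{a\in D_i}\beta_a\Big)+\frac{\pi(k-1)j}{k+1}.$$
The two contributions add up to $2\pi\Re\xi_i$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
Take integer vectors $N$ such that $N/n$ converges to a point of $m(\cO)$. In view of \eqref{eq:BS}, it suffices to show that for large $n$ the polydisc $|\xi_i-N_i|\le\frac12$, $i=1,\dots,r$, contains exactly one point of $\fV_n$, counted with multiplicity.

The polydisc has diameter $O(1/n)$, so each $|E_{\ga_i}|$ varies on it by a bounded factor. Number the zeros so that $|E_{\ga_1}|\ge\dots\ge|E_{\ga_r}|$ at its centre, and put
$$
w_i=\sqrt{\frac{2\pi n}{k}}\,\frac{W(v_i)}{V'(v_i)E_{\ga_i}},\qquad e_i=1-e^{2\pi\ii\xi_i}.
$$
Since $\deg W<r$, the equations $w_1=\dots=w_r=0$ define $\fV_n$, and $\|W\|$ is comparable to $\max|W(v_i)|$. At a point where $w_1=\dots=w_{i-1}=0$, Theorem~\ref{th:asym} applied to $v_i,\dots,v_r$ gives $\|W\|=O(n^{-1/2}|E_{\ga_i}|)$. Applying it again to $v_i$, we get
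\begin{equation}\label{eq:triang}
w_1=\dots=w_{i-1}=0\quad\Longrightarrow\quad w_i=e_i+o(1),
\end{equation}
uniformly on the polydisc. For $i=r,r-1,\dots,1$ in turn, use the homotopy
$$\big(w_1,\dots,w_{i-1},\,(1-\theta)w_i+\theta e_i,\,e_{i+1},\dots,e_r\big),\qquad0\le\theta\le1 .$$
By \eqref{eq:triang}, all $e_l$ are $o(1)$ at any zero of any of these maps. So no zero lies on the boundary of the polydisc. Hence $(w_1,\dots,w_r)$ has the same degree as $(e_1,\dots,e_r)$, which is one.
\end{proof}

\subsection{Completeness}

We use the Bedford--Taylor products of continuous plurisubharmonic (psh) functions, see \cite{BT} and \cite[Ch.~III]{De}, normalized by $dd^c\log|\zeta|=\delta_0$. They are symmetric, continuous under uniform convergence, and put no mass on analytic hypersurfaces. Also, $(dd^cu)^r$ has mass one if $u=\log\max|v_i|+O(1)$ at infinity in $\bC^r$.

Let $\cP^\circ=\{P\ne0\}$ be the set of generic $V$, where $P$ is the discriminant of $VQ$. Write $h_i=U_V(v_i)$, $\hat h_i=\hat h_{v_i}$ and $h=\max h_i$.

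\begin{lemma}\label{lm:large}
As $R=\max|v_i|\to\infty$ we have $h=\log R+O(1)$. There is $\la_1$ such that, for $V\in\cP^\circ$ with $h>\la_1$, every highest zero has just one ray.
\end{lemma}

\begin{proof}
We have $U_V=\log R+O(1)$ on $|z|=2R$, and the largest zero is at bounded distance from this circle. This gives the first claim. Let the poles lie in $|z|\le R_0/2$. For $|z|\ge R_0$,
$$|p|\ge C^{-1}|z|^{-1}\prod_i\big|1-|v_i|/|z|\big|^{1/k}.$$
So the distance from the disc $|z|\le R_0$ to that circle tends to infinity, and for large $R$ the disc lies below the height $h$. Two rays from a highest zero would then bound a domain without poles, which is impossible.
\end{proof}

\begin{lemma}\label{lm:mass}
The measures $dd^c\hat h_1\wedge\dots\wedge dd^c\hat h_r$, defined near the generic points of $\cV_Q$, glue to a measure $\nu$ on $\cV_Q\cap\cP^\circ$ of total mass $1/r!$.
\end{lemma}

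\begin{proof}
Let $\cK\subset\cP^\circ\times\bC^*$ consist of the pairs $(V,\zeta)$ such that all $h_i\ge\log|\zeta|$ and every zero with $h_i>\log|\zeta|$ is balanced. It is closed, since limits of rays are rays. Near a point of $\cK$ all $\hat h_i$ are defined, and we put
$$\Theta=\bigwedge_{i=1}^rdd^c\max(\hat h_i,\log|\zeta|).$$
Order the factors by decreasing height at that point. On the support of the product of the first $i-1$ factors all zeros higher than $v_i$ are tied, and so $\hat h_i=h_i$ there by Lemma~\ref{lm:local}. By induction on $i$, the partial products can be written with the true heights $h_i$. So the local definitions of $\Theta$ agree. On the support of the $i$-th factor either $\hat h_i=\log|\zeta|$, or $\hat h_i>\log|\zeta|$ and $v_i$ is tied. Hence $\Theta$ is a closed positive current on $\cP^\circ\times\bC^*$ supported in $\cK$.

Its slice at $\log|\zeta|=\la$ is the measure $\nu_\la=\bigwedge dd^c\max(\hat h_i,\la)$. By Lemma~\ref{lm:large} it is supported in the bounded set $\{h\le\max(\la,\la_1)\}$. All heights are bounded below on $\{h\le\la_1\}$, so $\nu_\la=\nu$ for $\la\ll0$.

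Let $\la>\la_1$ and $u=\max(h,\la)$. By Lemmas~\ref{lm:local} and~\ref{lm:large}, locally on $\cP^\circ$ the function $u$ is the maximum of $\la$ and of the pluriharmonic heights of the highest zeros. It is continuous on $\cP$, hence psh. On $\cP^\circ$ both $(dd^cu)^r$ and $\nu_\la$ are supported where $h_1=\dots=h_r=\la$. There both are the pull-back of the Haar measure of a torus by the map $(e^{F_{\ga_1}},\dots,e^{F_{\ga_r}})$, where $\ga_i$ is the only path from $v_i$. The map from ordered zeros to $\cP$ has degree $r!$. Thus $\nu_\la$ has mass $1/r!$.

For $\eta>0$ the function $\psi_\eta=\max(1+\eta\log|P|,0)$ is psh and vanishes near $\{P=0\}$. The projection to $\zeta$ is proper on the support of $\psi_\eta\Theta$, and $dd^c\psi_\eta\wedge\Theta\ge0$. So the direct image of $\psi_\eta\Theta$ is subharmonic in $\zeta$. In other words, $\int\psi_\eta\,d\nu_\la$ is a convex function of $\la$. It is constant for $\la\ll0$, hence nondecreasing. Letting $\eta\to0$, we find that the mass of $\nu_\la$ is convex, nondecreasing, and equal to $1/r!$ for large $\la$. So it is constant.
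\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:complete}]
Near a regular point $\hat h_i=\Re F_{\ga_i}+2\pi\max(0,-\Im m_i)$, and so $\nu=|dm|$. We show that $\nu$ does not charge the other points.

Fix a generic point of $\cV_Q$. The function $\sum_{a<b}\max(x_a,x_b)-\max_ax_a$ is convex. Hence near this point $\nu$ is at most the sum, over all selections of two paths at each zero, of the corresponding products. By Lemma~\ref{lm:coord}(a) each product is the Lebesgue measure on the $r$-manifold $M$ where the selected pairs tie. We may take $M$ connected. At a non-regular point of $\cV_Q\cap M$ some further pair of paths ties as well. By analyticity such points form a null set in $M$, unless this further tie holds identically on $M$.

Let $Q$ vary too. By Lemma~\ref{lm:local} the same local formula for $\nu$ remains valid. By Lemma~\ref{lm:coord}(b) the further tie defines a hypersurface in the union of the manifolds $M$. So for almost every $Q$ it is a null set in $M$. Countably many neighbourhoods in the space of pairs $(Q,V)$ suffice, and this defines the exceptional set of $Q$.

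Now let $k=2$, and suppose that a third path from $v_i$ ties identically on $M$. Choose $\dot V$ with $dm_l(\dot V)=\delta_{il}$. Then $\dot V\,dz/\sqrt{VQ}$ is a nonzero holomorphic differential on a hyperelliptic curve of genus $r$. The selected pairs of paths lift to independent non-crossing cycles $A_1,\dots,A_r$. A second pair at $v_i$ lifts to a cycle $B$ which crosses no $A_l$ with $l\ne i$. It crosses $A_i$ once, because lifting reverses the cyclic order of the three directions at $v_i$. The periods over $A_l$, $l\ne i$, vanish, and those over $A_i$ and $B$ are imaginary. This contradicts Riemann's bilinear inequality.

In both cases the regular part has volume $1/r!$ by Lemma~\ref{lm:mass}. By Theorem~\ref{th:main}, $n^{-r}\sum\delta_V\to|dm|$ near each regular point. The total mass $n^{-r}\binom{n+r}{r}$ tends to $1/r!$, and the remaining assertions follow.
\end{proof}

\section{Proof of the results for Fuchs index one}

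\begin{proof}[Proof of Theorem~\ref{th:heun}]
The function $G$ is continuous. Near a point $t_0$ with $Q(t_0)\ne0$, Lemma~\ref{lm:local} gives $G=\max_\ga\Re F_\ga$ over the rays from $t_0$, and $\cV_Q$ is the set where the maximum is attained at least twice. By Lemma~\ref{lm:coord}(a) the numbers $F_\ga'(t_0)$ are distinct. So if $t_0\in\cV_Q$, then $G$ is not differentiable at $t_0$, and near $t_0$ the set $\cV_Q$ consists of finitely many, and at least two, analytic arcs issuing from $t_0$. Outside $\cV_Q$ we have $G=\Re F$, where $F$ is holomorphic and defined modulo $2\pi\ii$.

A root $a$ of $Q$ belongs to $\cV_Q$ by Theorem~\ref{th:limit}. Suppose that $G$ is harmonic near $a$. Then each $t\ne a$ near $a$ has a single active direction $e(t)$, which depends continuously on $t$ and satisfies $e(t)^{k+1}/Q(t)>0$. This is impossible, since $\arg Q$ grows by only $2\pi$ around $a$. So the support of $\Delta G$ is exactly $\cV_Q$.

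By Theorem~\ref{th:asym}, $\frac1n\log|W_n|\to G$ outside $\cV_Q$, that is, almost everywhere. These subharmonic functions are locally bounded above by Lemma~\ref{lm:apriori}, so they converge in $L^1_{\rm loc}$. Together with Theorem~\ref{th:known} this gives (1).

If $\cV_Q$ were a disjoint union of two nonempty compact sets, each of them would have mass strictly between $0$ and $1$. But this mass is $\frac1{2\pi\ii}\oint dF$ over a surrounding cycle, which is an integer. This proves (2).

If $a$ is not in the support of $\mu_{z-a}$, then $U_{z-a}$ is differentiable at $a$, and there is only one ray from $a$. Let $t\in\cV_Q$ be close to $a$, $t\ne a$. Two rays from $t$ are both close to that ray. So they bound a thin domain, in which the only pole is $a$. The mass of this domain is positive and equals $m(t)=\frac1{2\pi\ii}\oint p\,dz$, taken over a fixed small circle about $a$. The function $m$ is holomorphic near $a$, with $m(a)=0$ and $|m'(a)|=|Q'(a)|^{-1/k}/k\ne0$. Thus near $a$ the set $\cV_Q$ lies in the single arc $\{m\ge0\}$. Being connected, it contains an initial piece of this arc. So $a$ is a leaf, and (3) follows by compactness.
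\end{proof}

\section{Final remarks}

We close with three questions left open above.

\begin{problem}
Is the graph in Theorem~\ref{th:heun} a tree? More generally, is $\cV_Q$ contractible?
\end{problem}

\begin{problem}
Is the exceptional set in Theorem~\ref{th:complete} empty also for $k\ge3$?
\end{problem}

For $r=1$ it would suffice to show that the numbers $F_\ga'(t)$ of three rays from one point are never collinear.

\begin{problem}
What replaces \eqref{eq:BS} near the points of $\cV_Q$ at which zeros of $V$ collide with each other or with roots of $Q$?
\end{problem}

\begin{thebibliography}{MR2}

\bibitem[BT]{BT} E.~Bedford and B.~A.~Taylor, A new capacity for plurisubharmonic functions, Acta Math. 149 (1982), 1--40.

\bibitem[BR]{BR} T.~Bergkvist and H.~Rullg{\aa}rd, On polynomial eigenfunctions for a class of differential operators, Math. Res. Lett. 9 (2002), 153--171.

\bibitem[Br]{Br} P.~Br\"and\'en, A generalization of the Heine--Stieltjes theorem, Constr. Approx. 34 (2011), 135--148.

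\bibitem[DM]{DM} P.~Deligne and G.~D.~Mostow, Monodromy of hypergeometric functions and non-lattice integral monodromy, Publ. Math. IH\'ES 63 (1986), 5--89.

\bibitem[De]{De} J.-P.~Demailly, Complex analytic and differential geometry, Institut Fourier, Grenoble, 2012.

\bibitem[He]{He} E.~Heine, Handbuch der Kugelfunctionen, vol.~1, G.~Reimer, Berlin, 1878.

\bibitem[HS]{HS} T.~Holst and B.~Shapiro, On higher Heine--Stieltjes polynomials, Israel J. Math. 183 (2011); arXiv:0904.0218.

\bibitem[Le]{Le} N.~Levinson, The asymptotic nature of solutions of linear systems of differential equations, Duke Math. J. 15 (1948), 111--126.

\bibitem[MR1]{MR1} A.~Mart\'inez-Finkelshtein and E.~A.~Rakhmanov, Critical measures, quadratic differentials, and weak limits of zeros of Stieltjes polynomials, Comm. Math. Phys. 302 (2011), 53--111.

\bibitem[MR2]{MR2} A.~Mart\'inez-Finkelshtein and E.~A.~Rakhmanov, On asymptotic behavior of Heine--Stieltjes and Van Vleck polynomials, arXiv:0903.2614.

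\bibitem[Sh1]{Sh1} B.~Shapiro, Algebro-geometric aspects of Heine--Stieltjes theory, J. London Math. Soc. 83 (2011), 36--56; arXiv:0812.4193.

\bibitem[Sh2]{Sh2} B.~Shapiro, Van Vleck spectra of high-order Heun operators: finite-band universality and exterior asymptotics, arXiv:2607.02700.

\bibitem[STT]{STT} B.~Shapiro, K.~Takemura and M.~Tater, On spectral polynomials of the Heun equation. II, Comm. Math. Phys. 311 (2012), 277--300.

\bibitem[St]{St} T.~J.~Stieltjes, Sur certains polyn\^omes qui v\'erifient une \'equation diff\'erentielle lin\'eaire du second ordre et sur la th\'eorie des fonctions de Lam\'e, Acta Math. 6 (1885), 321--326.

\bibitem[Th]{Th} W.~P.~Thurston, Shapes of polyhedra and triangulations of the sphere, Geom. Topol. Monogr. 1 (1998), 511--549.

\end{thebibliography}

\end{document}
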